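\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\bD}{\mathbf D}
\newcommand{\bA}{\mathbf A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\tc}{\tilde c}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\no}[1]{{:}#1{:}}
\allowdisplaybreaks

\title{Quadratic Defining Relations of the Deformed $W$-Algebras\\ for All Simple Lie Algebras and for Type $A_{2N}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
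\maketitle

\begin{abstract}
For every simple Lie algebra, the exceptional ones included, we give explicit quadratic relations among the fundamental currents of the deformed $W$-algebra, one for each pair of nodes. For generic parameters we prove that they are defining relations of the algebra of Frenkel and Reshetikhin. In type $A_{2N}^{(2)}$ we show that Kojima's relations lack some terms when $N\ge2$, and we supply these terms. For the corrected relations we prove his conjecture that the three definitions of the algebra agree. One of the two isomorphisms holds for all parameters, and the other for generic ones.
\end{abstract}

\section{Introduction}

Frenkel and Reshetikhin \cite{FR} defined the deformed $W$-algebra $\cW_{x,r}(\g)$ inside a Heisenberg algebra, as a commutant of screening operators. To treat it as an abstract algebra one needs relations. Closed quadratic relations are known in type $A_N$ \cite{AKOS,Od}, in type $A(M,N)$ \cite{K2}, and in type $A_2^{(2)}$ \cite{BL}. Commutation relations in rank two were computed in \cite{BP}, and relations for the basic current in the classical types are given in \cite{FJMV}.

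Kojima \cite[Theorem 3.2]{K} stated a closed set of quadratic relations in type $A_{2N}^{(2)}$, and posed the problem of finding quadratic relations in the other types. He also conjectured that three algebras are isomorphic \cite[Conjecture 5.1]{K}: the algebra $\cW_{x,r}$ given by the relations, the algebra $\cW^{\rm AKOS}_{x,r}$ generated by the free field currents, and the commutant $\cW^{\rm FR}_{x,r}$. He expected the same in all types.

In this paper we prove the following.
\begin{enumerate}
\item For every simple Lie algebra the fundamental currents satisfy explicit quadratic relations (see formula \eqref{main}). All data in them are read off from the inverse of the deformed Cartan matrix.
\item In type $A_{2N}^{(2)}$ the relations of \cite{K} are correct for $T_1T_j$, but terms are missing for $T_iT_j$ with $2\le i\le j$. We give the complete relations (see formula \eqref{closed}).
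\item For irrational $r$ we have $\cW_{x,r}\cong\cW^{\rm AKOS}_{x,r}=\cW^{\rm FR}_{x,r}$ in all these types. In type $A_{2N}^{(2)}$ the first isomorphism holds for every $r>1$ (Theorem~\ref{thm:pres}).
\end{enumerate}
In types $B_N$ ($N\ge3$), $D$, $E$, $F$ and $G$, some residues of products of fundamental currents are cubic, so the relations cannot have the same shape as in \cite{K}. Our relations bound the orders of all poles, but prescribe only certain simple poles, whose residues are single currents. The main work is to show that every other singular term follows from these. We do not treat rational $r$ for simple Lie algebras.

Several ideas come from earlier work. Fundamental currents were predicted in \cite{FR}, and they are the $qq$-characters of \cite{Nek,KP}. They were constructed in rank two in \cite{BP} and for many nodes in \cite{As}. We need them at all nodes, so we include a construction. It follows the dominant monomial method of \cite{FM1} and the reduction to rank two of \cite{H}. The prescribed residues are instances of Dorey's fusing rule \cite{Do}, and our pole orders parallel Fujita's denominator formula for $R$-matrices \cite{Fu}. The proof of completeness is modelled on the use of reflections for PBW bases \cite{Lu,HL}.

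Section~2 sets up the free fields and the currents. Section~3 states the results, and Section~4 contains the proofs. Section~5 is a discussion.

\section{Free field construction}

\subsection{Notation}

We fix $0<|x|<1$ and $r>1$, and put $q=x^r$, $t=x^{r-1}$. Unless we say otherwise, $r$ is irrational, so that $\Gamma=q^\Z t^\Z$ is free of rank two. The \emph{level} of $q^at^b$ is $\ell(q^at^b)=b$. We write $\delta(z)=\sum_{m\in\Z}z^m$.

Let $I=\{1,\dots,N\}$. For a simple Lie algebra $\g$, let $(2\delta_{ij}-E_{ij})$ be its Cartan matrix, $h$ its Coxeter number, and $d_i$ the smallest positive integers with $d_iE_{ij}=d_jE_{ji}$. In type $A_{2N}^{(2)}$ we put $E_{ij}=1$ if $|i-j|=1$ or $i=j=N$, and $E_{ij}=0$ otherwise, with $d_i=1$ and $h=2N+1$. We set
\begin{gather*}
q_i=q^{d_i},\qquad p_i=t/q_i,\qquad Q_{ij}=\{q^{1-E_{ij}},q^{3-E_{ij}},\dots,q^{E_{ij}-1}\},\\
C_{ij}(q,t)=(p_i+p_i^{-1})\delta_{ij}-\sum_{b\in Q_{ij}}b,\qquad
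\Delta_i(z)=\frac{(1-q_itz)(1-z/(q_it))}{(1-p_iz)(1-z/p_i)}=\Delta_i(z^{-1}).
\end{gather*}
The set $Q_{ij}$ has $E_{ij}$ elements. The matrices $C(q^m,t^m)$, $m\ne0$, are invertible \cite{FM,K}. We write $\widetilde C=C^{-1}$ and
\[
f_{ij}(z)=f_{ji}(z)=\exp\Bigl(-\sum_{m>0}\frac1m(q_i^m-q_i^{-m})(t^m-t^{-m})\widetilde C_{ij}(q^m,t^m)z^m\Bigr).
\]

\subsection{Vertex operators and screening operators}

The Heisenberg algebra has generators $y_i(m)$, $m\neq0$. With $a_j(m)=\sum_iC_{ij}(q^m,t^m)y_i(m)$, its relations are
\[
[y_i(m),a_j(n)]=\tfrac1m(q_i^m-q_i^{-m})(t^m-t^{-m})\delta_{ij}\delta_{m+n,0}.
\]
Let $\pi$ be its Fock space over the ring $\C[\xi_1^{\pm1},\dots,\xi_N^{\pm1}]$ of zero modes. The operator $y_i(-m)$ raises the \emph{energy} by $m$. We put
\[
Y_i(z)=\xi_i\,\no{\exp\Bigl(\sum_{m\ne0}y_i(m)z^{-m}\Bigr)},\qquad
A_j(z)=\no{Y_j(p_jz)Y_j(z/p_j)\prod_i\prod_{b\in Q_{ij}}Y_i(bz)^{-1}}.
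\]
The contraction of $Y_i(z)$ with $Y_j(w)$ is $f_{ij}(w/z)^{-1}$. The contraction of $Y_i(z)$ with $A_j(w)^{-1}$, in either order, is the rational function $\Delta_i(w/z)^{\delta_{ij}}$.

Specialize the zero modes so that $t^{E_{ii}-2}\prod_j\xi_j^{2\delta_{ij}-E_{ji}}=q_i^{-2\sigma}$ with $\sigma\in\Z$. The screening operator $S_i$ is the constant term of
\[
S_i(w)=\varepsilon_i\,w^\sigma\,\no{\exp\Bigl(\sum_{m\ne0}\frac{a_i(m)}{q_i^m-q_i^{-m}}w^{-m}\Bigr)},
\]
where $\varepsilon_i$ maps to the Fock space with $\xi_i$ replaced by $t^{-2}\xi_i$. As rational functions, in either order,
\begin{equation}\label{YS}
\langle S_i(w)Y_j(z)\rangle=\Bigl(\frac{1-z/(tw)}{1-tz/w}\Bigr)^{\delta_{ij}}.\qquad\text{Moreover}\quad
S_i(w/q_i)=t^{E_{ii}-2}\,\no{A_i(w)S_i(q_iw)}.
\end{equation}
These are the rules used in \cite{FR,K}.

\subsection{The fundamental currents}

Let $\bH$ be the commutative algebra, under the normal ordered product, generated by $Y_i(az)^{\pm1}$ and $(z\partial_z)^kY_i(az)$ for $a\in\Gamma$, $k\ge1$. The monomials in these generators form a basis. We often put $z=1$. For $J\subset I$, let $\bW_J\subset\bH$ be the space of currents commuting with $S_j$ for all $j\in J$. Let $\bD_J$ be the span of the basis monomials with no negative power of any $Y_j(az)$, $j\in J$. We omit the index $J$ when $J=I$.

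We grade $\bH$ by giving $Y_i(az)$ and its derivatives the \emph{type} $Y_{i,a}$. So types are Laurent monomials in the symbols $Y_{i,a}$, and $A_j(az)$ has a type $A_{j,a}$. The level of $Y_{i,a}$ and of $A_{i,a}$ is $\ell(a)$. The weight of $Y_{i,a}$ is $\omega_i$, and $\alpha_j$ denotes the weight of $A_{j,a}$. The \emph{height} is the linear form on weights equal to $1$ on each $\alpha_j$. It is positive on each $\omega_i$.

A type is \emph{$J$-dominant} if its exponents of $Y_{j,a}$, $j\in J$, are nonnegative. We write $m'<_Jm$ if $m/m'$ is a nonempty product of $A_{j,a}$ with $j\in J$. We write $m\equiv m'$, and speak of the same \emph{class}, if $m/m'$ is a Laurent monomial in the $A_{j,a}$. For every $n$, each class contains exactly one type supported on the levels $n-1$ and $n$. Shifts $Y_{i,a}\mapsto Y_{i,ca}$ and \emph{mirror maps} $Y_{i,a}\mapsto Y_{i,c/a}$ preserve $<$ and $\equiv$.

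\begin{Proposition}\label{prop:T}
For each $i\in I$ there is a unique $T_i(z)\in\bW$ whose only component of dominant type is $Y_i(z)$.
\end{Proposition}

In type $A_{2N}^{(2)}$ these are the currents of \cite{K}, which are defined for all $r>1$. To recall them, write $\Delta=\Delta_i$, $\lambda=(1-qt)/(t(1-x))$, $Y_0=1$ and $Y_{h-s}=Y_s$. For $1\le s\le h$ and $0\le l\le h$ put
\begin{gather}
\Lambda_s(z)=\lambda^{\delta_{s,N+1}}\no{Y_s(x^{1-s}z)Y_{s-1}(x^{-s}z)^{-1}},\notag\\
T_l(z)=\sum_{s_1<\dots<s_l}\ \prod_{\substack{a<b\\ s_a+s_b=h+1}}\Delta\bigl(x^{2(b-a+s_a-N-1)}\bigr)\;
\no{\Lambda_{s_1}(x^{1-l}z)\Lambda_{s_2}(x^{3-l}z)\cdots\Lambda_{s_l}(x^{l-1}z)}.\label{columns}
\end{gather}
These currents commute with the screening operators, and satisfy the duality
\begin{equation}\label{dual}
T_l(z)=\lambda\prod_{a=1}^{l-N-1}\Delta(x^{2a})\;T_{h-l}(z),\qquad N<l\le h
\end{equation}
\cite[Lemma 3.4 and Proposition 3.1]{K}. The proofs of these two facts do not use the relations that we correct below.

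\section{Quadratic relations}

\subsection{Simple Lie algebras}

Expand $\widetilde C_{ij}(q,t)=\sum_{s\in\Gamma}\tc_{ij}(s)\,s$ in increasing powers of $t$. Only positive levels occur, and the part of level $1$ is $\delta_{ij}p_i$. Put $\theta=t^hq^{-r^\vee h^\vee}$, where $r^\vee=\max d_i$ and $h^\vee$ is the dual Coxeter number. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. We use the following positivity and periodicity, due to Fujita and Murakami \cite[Section 3]{FM}:
\begin{equation}\label{FM}
\tc_{ij}(s)\ge0\quad(0<\ell(s)<h),\qquad \tc_{ij}(\theta s)=-\tc_{ij^*}(s)\quad(\ell(s)\ge0).
\end{equation}
Put $e_{ij}(a)=\tc_{ij}(a/p_i)$. For $1\le n\le h$, the representative of the class of $Y_{i,1}$ on the levels $n-1,n$ is
\begin{equation}\label{slice}
m_i^{(n)}=Y_{i,1}\prod_j\prod_{\ell(s)<n}A_{j,s}^{-\tc_{ji}(s)}
=\prod_j\prod_{\ell(a)=n-1}Y_{j,a}^{\tc_{ji}(ap_j)}\prod_{\ell(a)=n}Y_{j,a}^{-e_{ji}(a)}.
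\end{equation}
By \eqref{FM}, its numerator has level $n-1$, its denominator has level $n$, and $m_i^{(h)}=Y_{i^*,\theta}^{-1}$. We call $(i,n)$ \emph{elementary} if the numerator has degree at most one.

Let $\cB_{ij}$ be the finite set of triples $(a,k,b)$ such that
\[
Y_{i,1}Y_{j,a}\equiv Y_{k,b},\qquad 0<\ell(b)<\ell(a)<h,\qquad (i,\ell(a))\text{ or }(j,\ell(a))\text{ is elementary}.
\]
If $j=i^*$ we add the triple $(\theta,0,1)$, with the conventions $Y_{0,b}=1$, $T_0=1$, $f_{0,l}=1$. We call the elements of $\cB_{ij}$ \emph{fusions}. Put
\begin{gather*}
g_{ij}^{(n)}(u)=\prod_{\ell(s)<n}\Delta_i(u/s)^{\tc_{ij}(s)},\qquad
\kappa_{ij}(a)=\lim_{u\to a}(1-u/a)\,g_{ij}^{(\ell(a))}(u),\\
P_{ij}(u)=\prod_a\bigl((1-au)(1-u/a)\bigr)^{\min(e_{ij}(a),\,e_{ji}(a))}.
\end{gather*}
The last product runs over the $a$ with $0<\ell(a)<h$ for which neither $(i,\ell(a))$ nor $(j,\ell(a))$ is elementary. The matrix $(q_i-q_i^{-1})\widetilde C_{ij}$ is symmetric level by level, so $g^{(n)}_{ij}=g^{(n)}_{ji}$.

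\begin{Theorem}\label{thm:main}
Let $\g$ be a simple Lie algebra. The constants $\kappa_{ij}(a)$, $(a,k,b)\in\cB_{ij}$, are finite and nonzero, and for all $i,j\in I$
\begin{multline}\label{main}
P_{ij}\Bigl(\frac{z_2}{z_1}\Bigr)\Bigl\{f_{ij}\Bigl(\frac{z_2}{z_1}\Bigr)T_i(z_1)T_j(z_2)-f_{ij}\Bigl(\frac{z_1}{z_2}\Bigr)T_j(z_2)T_i(z_1)\\
-\sum_{(a,k,b)\in\cB_{ij}}\kappa_{ij}(a)\Bigl(\delta\Bigl(\frac{z_2}{az_1}\Bigr)T_k(bz_1)-\delta\Bigl(\frac{az_2}{z_1}\Bigr)T_k(z_1/b)\Bigr)\Bigr\}=0.
\end{multline}
\end{Theorem}

In types $A$, $D$, $E$, the pair $(i,n)$ is elementary in exactly two cases. Either $\min(n,h-n)\le1$, or $i$ is an end node and $\min(n,h-n)-1$ is at most its distance to the branch node (no restriction in type $A$).

In type $G_2$, with node $1$ short, $\theta=p_1^3p_2^3$ and
\[
\cB_{11}=\{(p_1^2,2,p_1),\ (p_1^2p_2^2,1,p_1p_2),\ (\theta,0,1)\},\quad
\cB_{12}=\{(p_1^2p_2^3,1,p_1p_2^3)\},\quad \cB_{22}=\{(\theta,0,1)\}.
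\]
Here $P_{11}=1$. The zeros of $P_{12}$ are $(p_1p_2^2)^{\pm1}$, and those of $P_{22}$ are $(p_2^2)^{\pm1}$, $(p_1p_2^3)^{\pm1}$, $(p_1^2p_2^2)^{\pm1}$. All are simple.

\subsection{Type $A_{2N}^{(2)}$}

In every type we write $T_{ij}(z_1,z_2)$ for the rational continuation of $f_{ij}(z_2/z_1)T_i(z_1)T_j(z_2)$. Put $c=(q-q^{-1})(t-t^{-1})/(x-x^{-1})$ and $\hat l=\min(l,h-l)$.

\begin{Theorem}\label{thm:closed}
In type $A_{2N}^{(2)}$, for all $r>1$ and $1\le i\le j\le N$,
\begin{multline}\label{closed}
f_{ij}\Bigl(\frac{z_2}{z_1}\Bigr)T_i(z_1)T_j(z_2)-f_{ij}\Bigl(\frac{z_1}{z_2}\Bigr)T_j(z_2)T_i(z_1)
=c\sum_{l\in\{j,\,h-j\}}\sum_{k=1}^i\gamma_{l,k}\prod_{a=1}^{k-1}\Delta(x^{2a+1})\\
\times\Bigl(\delta\Bigl(\frac{x^{i-l-2k}z_2}{z_1}\Bigr)T_{i-k,\widehat{l+k}}(x^kz_1,x^{-k}z_2)
-\delta\Bigl(\frac{x^{l-i+2k}z_2}{z_1}\Bigr)T_{i-k,\widehat{l+k}}(x^{-k}z_1,x^kz_2)\Bigr).
\end{multline}
Here $\gamma_{j,k}=1$ if $j+k\le N$, $\gamma_{j,k}=\lambda\prod_{a=1}^{j+k-N-1}\Delta(x^{2a})$ if $j+k>N$, and $\gamma_{h-j,k}=\prod_{a=N+1-j}^{N+k-j}\Delta(x^{2a})$.
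\end{Theorem}

The terms with $l=h-j$ and $k<i$ are absent from \cite[Theorem 3.2]{K}. They can be seen directly for $N=i=j=2$, with $u=z_2/z_1$. The terms of weight $2\omega_1$ in $T_{22}$ come from the pairs of index sets $(\{1,2\},\{1,4\})$, $(\{1,3\},\{1,3\})$ and $(\{1,4\},\{1,2\})$ in \eqref{columns}. Their contractions, multiplied by $f_{22}$, are
\[
\Delta(u/x)\Delta(u/x^2),\qquad \Delta(u),\qquad \Delta(xu)\Delta(x^2u).
\]
So there is a pole at $u=x^3$ unless $r=3/2$, and the formula in \cite{K} has no term supported there.

\subsection{The algebra defined by the relations}

\begin{Definition}\label{def:W}
Let $\mathcal F$ be the free algebra on $\overline T_i[m]$, $i\in I$, $m\in\Z$, graded by $\deg\overline T_i[m]=m$. Let $\mathcal I_K$ be the left ideal generated by all homogeneous elements of degree at least $K$. Complete each graded piece of $\mathcal F$ with respect to the $\mathcal I_K$. The algebra $\cW_{x,r}$ is the quotient by the closed ideal generated by the coefficients of \eqref{main}, or of \eqref{closed} in type $A_{2N}^{(2)}$, written for $\overline T_i(z)=\sum_m\overline T_i[m]z^{-m}$.
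\end{Definition}

In the case of \eqref{closed} we first impose the relations multiplied by polynomials that kill the delta functions. After that the terms on the right-hand side are defined.

Give the homogeneous operators on $\pi$ the topology in which an operator is small if it kills all vectors of energy less than a large $K$. Let $\cW^{\rm AKOS}_{x,r}$ be the closure, degree by degree, of the algebra generated by the modes of the $T_i(z)$. Let $\cW^{\rm FR}_{x,r}$ be the same for the modes of all currents in $\bW$. Completing degree by degree makes all products continuous, and we understand the completions in \cite[Conjecture 5.1]{K} in this sense.

\begin{Theorem}\label{thm:pres}
For every simple Lie algebra and for type $A_{2N}^{(2)}$, the map $\overline T_i[m]\mapsto T_i[m]$ gives an isomorphism of topological algebras
\[
\cW_{x,r}\cong\cW^{\rm AKOS}_{x,r}=\cW^{\rm FR}_{x,r}.
\]
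In type $A_{2N}^{(2)}$ the first isomorphism also holds for every rational $r>1$.
\end{Theorem}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:T}}

\begin{Lemma}\label{lem:between}
Only finitely many $J$-dominant types are $\le_J$ a given type. Suppose that $i,j\in J$, $\ell(a)\ge0$, and $m'<_JY_{i,1}Y_{j,a}$ is $J$-dominant. Then the factors of $m'$, and the $A_{k,s}$ in $Y_{i,1}Y_{j,a}/m'$, have levels strictly between $0$ and $\ell(a)$.
\end{Lemma}

\begin{proof}
The weight bounds the number of factors $A_{k,s}^{-1}$. Each one produces $Y_{k,s/p_k}^{-1}$, which must be cancelled by the given type or by an $A^{-1}$ of level $\ell(s)-1$. This leaves finitely many choices. In the second statement, a factor $A^{-1}$ of lowest level produces an inverse variable that only $Y_{i,1}$ or $Y_{j,a}$ can cancel. So does a factor of highest level, on the other side. Thus both variables are cancelled, and the claim follows.
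\end{proof}

A \emph{twist} is an automorphism of $\bH$ that multiplies each $Y_i(z)$, near each $z=a\in\Gamma$, by an invertible power series in $z-a$. Twists commute and preserve types. The only elements fixed by all twists are the constants. A twist is \emph{conserved} if it fixes all $A_j(z)$. A conserved twist can be prescribed freely on two consecutive levels, and is then unique. Let $\bA$ be the algebra generated by the $A_j(a)^{\pm1}$ and their derivatives. Since $\bH$ is the tensor product of $\bA$ and the algebra of two consecutive levels, $\bA$ is the algebra of invariants of the conserved twists.

\begin{Lemma}\label{lem:dom}
The space $\bW_J$ is stable under conserved twists, and under multiplication by $Y_k(a)^{\pm1}$ and its derivatives for $k\notin J$. There is an order on the grading, in which multiplication by any $A_{j,a}^{-1}$ lowers a type, such that the leading part of every $X\in\bW_J$ lies in $\bD_J$. In particular, an element of $\bW_J$ with no component of $J$-dominant type is zero.
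\end{Lemma}

\begin{proof}
Fix $i\in J$. Let $\tau_w$ be the twist of $Y_i(z)$ by $(1-z/(tw))/(1-tz/w)$. By \eqref{YS}, $[S_i,X]$ is the sum of the residues of $\no{\tau_w(X)S_i(w)}\,dw/w$ at the points of $\Gamma$. Also $S_i(q_i^{-2n}w)=\no{B_n(w)S_i(w)}$, where up to constants
\[
B_n(w)=A_i(w/q_i)A_i(w/q_i^3)\cdots A_i(w/q_i^{2n-1}),\qquad B_{-n}(w)=B_n(q_i^{2n}w)^{-1}\qquad(n\ge0).
\]
The coefficient of $y_i(m)$ in the exponent of $S_i(a)$ is $a^{-m}C_{ii}(q^m,t^m)/(q_i^m-q_i^{-m})$, and $C_{ii}$ is not a zero divisor in the group algebra of $\Gamma/q_i^{2\Z}$. Let $a$ run over representatives of this quotient. Then these exponents and their derivatives are linearly independent modulo the exponents of the $Y_j(b)$ and their derivatives. Hence the derivatives of $S_i(w)$ at these points are linearly independent over $\bH$. So $[S_i,X]=0$ if and only if
\begin{equation}\label{crit}
\sum_{n\in\Z}\bigl(\text{polar part at $w=a$ of }B_n(w)\,\tau_{q_i^{-2n}w}(X)\bigr)=0\qquad\text{for all }a\in\Gamma.
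\end{equation}
This proves the first assertion.

Sort the variables $Y_{j,b}$ into \emph{rows} by the exponent of $q$ in $b$. Compare types lexicographically by their degrees in the rows, starting from the highest row. The only factor of $A_{j,b}$ in its highest row is $Y_{j,b/p_j}$, so $A_{j,b}^{-1}$ lowers a type.

Fix a row $\rho$, and let $X'$ be the part of $X$ whose degrees in the rows above $\rho$ are maximal. Write $\bH=\bH'\otimes\bH''$, where $\bH'$ is generated by the variables $Y_i$ of row $\rho$. Let $U\subset\bH'$ be the smallest subspace stable under twists with $X'\in U\otimes\bH''$. It is graded and finite dimensional. It suffices to show that $U\subset\bD_i$.

Take $a$ in row $\rho$, and keep the part of \eqref{crit} with maximal degrees above $\rho$. The terms with $n<0$ drop out, and $X$ is replaced by $X'$. For $n>0$, the current $Y_i(w/t)^{-1}B_n(w)$ involves only lower rows, and $\tau_{q_i^{-2n}w}$ is regular on $\bH'$ at $w=a$. Hence the polar coefficients of $Y_i(w/t)^{-1}\tau_w(X')$ lie in $U\otimes\bH''$. On $\bH''$ the twist $\tau_w$ is regular and invertible at $w=a$. So the polar coefficients of $Y_i(w/t)^{-1}\tau_w(Z)$ lie in $U$ for the left tensor factors $Z$ of $X'$. Applying twists, we get the same for all $Z\in U$.

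Let $Z\in U$ have degree $d$. By induction on $d$ these polar coefficients, which have degree $d-1$, lie in $\bD_i$. So the rational function $\tau_w(Z)$ is constant modulo $\bD_i$. Its values at $w=\infty$ and $w=0$ are $Z$ and $t^{-2d}Z$. Thus $Z\in\bD_i$ if $d\ne0$. If $d=0$, there are no poles, because $\bD_i\cap\bH'$ has no elements of degree $-1$. Then $\tau_w(Z)=Z$ for all $w$. Expanding $\log\tau_w$ in $w^{-1}$, we see that $Z$ is killed by the infinitesimal twists $z^m$, $m\ge1$. So $Z$ is fixed by all twists, and is a constant.
\end{proof}

Call $J$ \emph{admissible} if for each $j\in J$ there is $T^J_j(z)\in\bW_J$ equal to $Y_j(z)$ plus components whose types are $<_JY_{j,1}$ and not $J$-dominant. By Lemma~\ref{lem:dom}, $T_j^J$ is then unique, and $T^J_j/Y_j$ is fixed by all conserved twists. Hence $T^J_j\in Y_j\bA$. For $m=Y_{i_1,a_1}\cdots Y_{i_n,a_n}$ with $i_\alpha\in J$, put
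\[
T^J_m(\bz)=\prod_{\alpha<\beta}f_{i_\alpha i_\beta}(z_\beta/z_\alpha)\;T^J_{i_1}(z_1)\cdots T^J_{i_n}(z_n).
\]
By Wick's theorem this is a finite sum of normal ordered products with rational coefficients. It is symmetric in the pairs $(i_\alpha,z_\alpha)$, and its poles lie on divisors $z_\beta/z_\alpha\in\Gamma$. We regard it as a germ at $\bz=(a_1,\dots,a_n)$. A \emph{coefficient} of $T^J_m$ is a linear combination of the Taylor coefficients of $\Pi T^J_m$, where $\Pi\neq0$ is any polynomial clearing the poles. Coefficients lie in $\bW_J$.

\begin{Lemma}\label{lem:lift}
Let $J$ be admissible. Every $\beta\in\bD_J$ of type $m$ has a \emph{lift}, that is, an element of $\bW_J$ equal to $\beta$ plus components of types $<_Jm$. It can be taken to be a combination of coefficients of some $T^J_{m'}$, multiplied by variables with indices outside $J$. Every $X\in\bW_J$ is a sum of such lifts, whose types are $\le_J$ the $J$-dominant types occurring in $X$. The components of $X$ of maximal type lie in $\bD_J$.
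\end{Lemma}

\begin{proof}
Apart from variables outside $J$, the element $\beta$ is a combination of Taylor coefficients of $\no{Y_{i_1}(z_1)\cdots Y_{i_n}(z_n)}$. Multiplication by $\Pi$ is injective on power series. So the functional giving this combination has the form $G\mapsto\mu(\Pi G)$, with $\mu$ again a finite combination of Taylor coefficients. Then $\mu(\Pi T^J_{m'})$ is a lift. Given $X$, subtract lifts of its leading part and repeat. The process stops by Lemma~\ref{lem:between}. The last assertion follows by choosing lifts of a basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
We show that $I$ is admissible. In type $A_{2N}^{(2)}$ this follows from \eqref{columns}, so let $\g$ be simple.

\emph{Rank one.} By \eqref{crit}, $T_k^{\{k\}}(z)=Y_k(z)+\no{Y_k(z)A_k(p_kz)^{-1}}$ commutes with $S_k$. The products are
\begin{equation}\label{rank1}
T^{\{k\}}_m(\bz)=\sum_{M\subset\{1,\dots,n\}}\ \prod_{\alpha\in M,\ \beta\notin M}\Delta_k(p_kz_\alpha/z_\beta)\;
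\no{\prod_\beta Y_k(z_\beta)\prod_{\alpha\in M}A_k(p_kz_\alpha)^{-1}}.
\end{equation}

\emph{Rank two.} For two nonadjacent nodes the rank one currents suffice. Otherwise let $J=\{1,2\}$ with $E_{21}=1$ and $E_{12}=d\in\{1,2,3\}$. Multiply $Y_{1,1}$ successively by the inverses of the first $2$, $3$ or $6$ elements, respectively, of the list
\[
A_{1,p_1},\quad A_{2,p_1p_2},\quad A_{1,p_1p_2^2},\quad A_{1,p_1^2p_2},\quad A_{2,p_1^2p_2^2},\quad A_{1,p_1^2p_2^3}.
\]
Add the resulting $3$, $4$ or $7$ monomials with coefficient $1$, except that for $d=3$ the fourth has coefficient $\Delta_1(p_2)$. For either node, this sum splits into rank one lifts; for $d=3$ one uses $\Delta_1(p_1q^2)=0$ in \eqref{rank1}. So the sum is $T_1^J$, as in \cite{BP}.

Now take the residue of $f_{11}T_1^J(z_1)T_1^J(z_2)$ at $z_2=p_1^2z_1$. Every singular term contains $A_{1,p_1}^{-1}$. The leading term is a nonzero multiple of $Y_2(p_1z_1)$ times variables outside $J$. By Lemma~\ref{lem:between} no other type is $J$-dominant. This gives $T_2^J$.

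\emph{General case.} Let $\mathcal M_i$ be the set of types $Y_{i,1}\prod A_{j,s}^{-1}$ with all $\ell(s)>0$ whose weight has norm at most $|\omega_i|$. The number of factors $A^{-1}$ is the \emph{depth}, and it is bounded on $\mathcal M_i$. No type in $\mathcal M_i$ except $Y_{i,1}$ is dominant, as a factor of highest level shows. By \eqref{rank1}, a rank one lift of an element of weight $\mu$ has weights between $\mu$ and $s_k\mu$. So rank one lifts do not leave $\mathcal M_i$.

We construct $X=X_0+X_1+\cdots$ by depth, with $X_0=Y_i$, together with $Z^k\in\bW_{\{k\}}$ for all $k$. All their types will lie in $\mathcal M_i$. Initially $Z^k$ is a lift of $Y_i$. Suppose that each $Z^k$ agrees with $X$ in depths less than $n$.

For $k\ne l$ there is $Z^{kl}\in\bW_{\{k,l\}}$, with types $\le Y_{i,1}$, that agrees with $X$ in the same depths. Indeed, the first discrepancy of an approximation $Z$ is the part of least depth of both $Z^k-Z$ and $Z^l-Z$. So it lies in $\bD_k\cap\bD_l$, and a rank two lift removes it. For the same reason the parts of depth $n$ satisfy $Z^k_n-Z^{kl}_n\in\bD_k$. Hence $Z^k_n-Z^l_n\in\bD_k+\bD_l$.

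All the spaces $\bD_k$ are spanned by subsets of one basis. In $X_n$, give a basis monomial outside $\bD_k$ its coefficient in $Z^k_n$; this does not depend on $k$. Give the monomials in $\bD$ the coefficient $0$. Then $X_n-Z^k_n\in\bD_k$, and we add a lift of this element to $Z^k$. When $n$ exceeds the bound on the depth, $X=Z^k$ for all $k$. So $T_i=X$.
\end{proof}

We record that all types of $T_i$ lie in $\mathcal M_i$ when $\g$ is simple.

\subsection{Proof of Theorem \ref{thm:main}}

We study $T_{ij}(1,u)$. By symmetry it suffices to consider poles $u=a$ with $\ell(a)\ge0$. The polar coefficients lie in $\bW$ and have types $<Y_{i,1}Y_{j,a}$. By Lemmas \ref{lem:between} and \ref{lem:lift}, they are sums of coefficients of $T_{m'}$, where $m'<Y_{i,1}Y_{j,a}$ is dominant with levels strictly between $0$ and $\ell(a)$.

\begin{Lemma}\label{lem:bound}
There is no pole at $u=a$ if $\ell(a)>h$ or $\ell(a)<2$. Otherwise the order of the pole is at most $\min(e_{ij}(a),e_{ji}(a))$.
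\end{Lemma}

\begin{proof}
The case $\ell(a)<2$ follows from Lemma~\ref{lem:between}. Let $\ell(a)>h$, and suppose that $m'$ exists. The exponents of the $A_{k,s}$ in $Y_{i,1}Y_{j,a}/m'$ are obtained by applying $\widetilde C$ to the exponents of the $Y$. By \eqref{FM} those of level $h$ are $\le0$, hence zero. Some $A$ of level $1$ occurs. A factor $A^{-1}$ of highest level below $h$ then produces an inverse variable that nothing cancels, which is a contradiction.

Let $n=\ell(a)\le h$ and $e=e_{ji}(a)$. For $\zeta\ne a$, let $\psi$ be the conserved twist that multiplies $Y_j(w)$ near $a$ by $(\zeta-w)^{-1}$ and fixes the other variables of levels $n-1,n$. By \eqref{slice}, for $0\le\ell(b)<n$ it multiplies $Y_k(z)$, and hence $T_k(z)$, near $b$ by $(\zeta-az/b)^{e_{jk}(a/b)}$. These exponents are nonnegative. So $\psi$ sends every coefficient of $T_{m'}$ to a polynomial in $\zeta$.

Let $\sum_{d\ge1}X_d(u-a)^{-d}$ be the polar part of $T_{ij}(1,u)$. Then
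\[
\psi(X_1)=\mathop{\rm Res}_{u=a}\frac{(\zeta-a)^e}{\zeta-u}\,T_{ij}(1,u)=\sum_{d\ge1}(\zeta-a)^{e-d}X_d
\]
is a polynomial in $\zeta$. So $X_d=0$ for $d>e$. The same argument with the levels $0,1$ gives the bound $e_{ij}(a)$.
\end{proof}

\begin{Lemma}\label{lem:extremal}
For $1\le n\le h$, the component of $T_i$ of type $m_i^{(n)}$ is the monomial $m_i^{(n)}$ with coefficient $1$. For $\ell(a)=n$, the component of $T_{ij}(1,u)$ of type $m_i^{(n)}Y_{j,a}$ is $g^{(n)}_{ij}(u)\,\no{m_i^{(n)}Y_j(u)}$. The function $g^{(n)}_{ij}$ has at $u=a$ a pole of order
\begin{equation}\label{order}
e_{ji}(a)-e_{ji}(a/q_j^2).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $|\mu|=|\omega_i|$, and that the part of $T_i$ of weight $\mu$ is a monomial $m\in\bD_k$ without derivatives. The weights $\mu+d\alpha_k$, $d>0$, have larger norm and do not occur. Write $T_i$ as a sum of rank one lifts for the node $k$. Only the lift of $m$ reaches the weight $s_k\mu$. By \eqref{rank1}, the part of that weight is obtained from $m$ by replacing each $Y_{k,b}$ by $Y_{k,b}A_{k,bp_k}^{-1}$.

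The Dynkin diagram is bipartite, and the numerator and denominator of $m_i^{(n)}$ involve nodes of opposite parity. Applying this step at every node of the numerator turns $m_i^{(n)}$ into $m_i^{(n+1)}$. This proves the first claim.

The lower terms of $T_j(u)$ contain an $A$ of level greater than $n$. So they do not contribute to the type $m_i^{(n)}Y_{j,a}$, and the second claim follows from \eqref{slice}. Formula \eqref{order} counts the poles and zeros of the factors $\Delta_j(u/s)$.
\end{proof}

Choose $\nu_i>0$ with $\sum_i\nu_iE_{ij}=2\cos(\pi/h)\nu_j$; this is the Perron--Frobenius vector of $E$. Define additive functions on types by
\[
\eta_n(Y_{i,a})=\nu_i\sin\bigl(\pi(\ell(a)-n)/h\bigr).
\]
They vanish on all $A_{j,a}$, so they depend only on the class. They show that $m_i^{(n)}$ has a nontrivial numerator for $0<n<h$. They also show that two distinct variables whose levels differ by less than $h$ have distinct classes, and that this remains true after setting $q=1$.

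Let $L_n$ be the set of variables of level $n$. Let $G_n$ be the set of $Y_{i,a}$ such that $n<\ell(a)<n+h$ and $(i,\ell(a)-n)$ is elementary.

\begin{Lemma}\label{lem:elem}
\begin{enumerate}
\item[(a)] For $0<n<h$, the pair $(i,n)$ is elementary if and only if $(i,h-n)$ is.
\item[(b)] Let $(i,\ell(a))$ or $(j,\ell(a))$ be elementary. Then $T_{ij}(1,u)$ has a pole at $u=a$ if and only if there is a fusion $(a,k,b)\in\cB_{ij}$. In that case the pole is simple, $\kappa_{ij}(a)\ne0$, and $\lim_{u\to a}(1-u/a)T_{ij}(1,u)=\kappa_{ij}(a)T_k(b)$.
\item[(c)] A fusion of an element of $G_n$ with an element of $L_n$ or $L_{n+h}$ gives an element of $G_n$. Every element of $G_n$ is obtained from an element of $L_{n+1}$ by successive fusions with elements of $L_{n+h}$. It is also obtained from an element of $L_{n+h-1}$ by successive fusions with elements of $L_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
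(a) We have $Y_{i,1}\equiv Y_{i^*,\theta}^{-1}$. So $m_i^{(n+1)}$ is the inverse of a mirror image of $m_{i^*}^{(h-n)}$. By \eqref{slice}, its denominator has the same degree as the numerator of $m_i^{(n)}$.

(b), (c) Let $(i,n)$ be elementary, $\ell(a)=n$, and let $m'\equiv Y_{i,1}Y_{j,a}$ be dominant with levels strictly between $0$ and $n$. Pass to representatives on the levels $n-1,n$. Each factor of $m'$ contributes to the numerator. So if $n=h$, then $m'=1$, $j=i^*$ and $a=\theta$. If $n<h$, then $m'$ is a single variable $Y_{k,b}$. This variable is unique, $(k,n-\ell(b))$ is elementary, and $m_i^{(n)}Y_{j,a}$ is a shift of $m_k^{(n-\ell(b))}$. In particular, there is no pole without a fusion.

Suppose that there is a fusion and that \eqref{order} equals $1$. Each polar coefficient is a combination of derivatives of $T_k$ at $b$. By Lemma~\ref{lem:extremal} it is determined by its component of type $m_i^{(n)}Y_{j,a}$. The same lemma shows that the pole is simple, with the residue stated in (b). This applies to $n=h$. It remains to check that \eqref{order} equals $1$ for every fusion with $n<h$.

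Since the numerator of $m_i^{(n+1)}$ has nonnegative exponents, we have
\[
m_i^{(n)}=Y_{l,v}\prod_k\prod_{s\in Z_k}Y_{k,s}^{-1}\qquad\text{with subsets }Z_k\subset vp_lQ_{kl}.
\]
Order each string $vp_lQ_{kl}$ by the exponent of $q$. For each $l$, the pattern in which all $Z_k$ are full occurs, with $n=h-1$, because it is equivalent to $Y_{l,vp_l^2}^{-1}$.

Suppose that all $Z_k$ are final segments, and let $a$ be the smallest element of $Z_j$. Then \eqref{order} equals $1$, since $d_j=1$ whenever $E_{jl}>1$. So $T_{ij}$ has a pole at $a$, and there is a fusion. It produces an elementary pair whose pattern is obtained by deleting $a$. By induction, every pattern of final segments occurs and is reached by fusions from $n=h-1$.

No other pattern occurs. Indeed, at $q=1$ a pattern remembers only $l$ and the numbers $|Z_k|$, and these data already distinguish the pairs $(i,n)$. Therefore every fusion deletes the smallest element of some $Z_j$, and \eqref{order} equals $1$.

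The case where $(j,n)$ is elementary, and the remaining statements of (c), follow by the mirror map, using (a) and $g_{ij}^{(n)}=g_{ji}^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two operator products in \eqref{main} are the expansions of $T_{ij}$ at $z_2/z_1=0$ and at $z_2/z_1=\infty$. Their difference is a sum of delta functions and derivatives, given by the polar parts. By Lemma~\ref{lem:bound}, $P_{ij}$ kills all of them except those covered by Lemma~\ref{lem:elem}(b). That lemma, for $(i,j)$ and for $(j,i)$, gives the two remaining sums.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

For fixed $x$, both sides depend continuously on $r$. So we may take $r$ irrational. By Lemma~\ref{lem:dom} it suffices to compare the components of dominant type in the polar parts. All arguments in \eqref{columns} are powers of $x$, so only poles at $u=z_2/z_1=x^n$ are possible.

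Choose $l\in\{j,h-j\}$ with $n\equiv l-i\pmod2$. By \eqref{dual} we may replace $T_j$ by $T_l$, keeping the structure function. The constants $\gamma_{l,k}$ are the ratios of the constants in \eqref{dual} for $l+k$ and for $l$, where the constant is $1$ for an index at most $N$.

Let $n>0$. By Lemma~\ref{lem:between}, in a singular term of dominant type $T_i(z_1)$ contributes the index set $\{1,\dots,i\}$. The index set from $T_l(z_2)$ must have exactly one inverse variable, and this must be $Y_i(z_1)^{-1}$. By parity there is just one such set,
\[
\{1,\dots,i-k\}\cup\{i+1,\dots,l+k\},\qquad\text{with }n=l-i+2k,\quad 1\le k\le i.
\]
By \cite[Lemma 4.1]{K}, the contraction of $\Lambda_s(z)$ and $\Lambda_{s'}(w)$, multiplied by $f_{11}(w/z)$, is a product of two factors. The first is $\Delta(w/(xz))$, $1$ or $\Delta(xw/z)$ according as $s<s'$, $s=s'$ or $s>s'$. The second is $\Delta(x^{2(s-N-1)}w/z)$ if $s+s'=h+1$, and $1$ otherwise. The coefficients in \eqref{columns} are the products of the second factors within one index set.

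Consider the first factors, normalized by the structure function. They give $1$ for the sets $\{1,\dots,i\}$ and $\{1,\dots,l\}$. Raising an index of the second set, with argument $w$, from $s$ to $s+1$ changes their product only if $s=i$, and then by $\Delta(x^{-i}w/z_1)$. So for our term they give
\[
\prod_{a=0}^{k-1}\Delta(x^{1-n+2a}u)\sim\frac{c}{1-u/x^n}\prod_{a=1}^{k-1}\Delta(x^{2a+1})\qquad(u\to x^n).
\]
At $u=x^n$ all arguments differ by even powers of $x$, so the second factors are regular. Their total product depends only on the multiset of pairs (index, argument). This multiset is also that of the leading terms of $T_{i-k}(x^kz_1)$ and $T_{l+k}(x^{-k}z_2)$. Hence the dominant component of the residue is the leading term of the corresponding product in \eqref{closed}. By the same analysis, that product is regular at the point in question and has no other dominant component.

For $n<0$ the index sets are $\{1,\dots,i-k\}\cup\{l+1,\dots,l+k\}$ and $\{1,\dots,l\}$. The computation is the same with $u$ and $x^n$ inverted. \qed

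\subsection{The remaining singular terms follow from the relations}

In this subsection $\g$ is simple. Put
\[
\Pi_{ij}(u)=P_{ij}(u)\prod_{(a,k,b)\in\cB_{ij}}(1-au)(1-u/a),\qquad \Pi_m=\prod_{\alpha<\beta}\Pi_{i_\alpha i_\beta}(z_\beta/z_\alpha).
\]
A \emph{solution} with values in a vector space $V$ is a family of germs $F_m(\bz)$, one for each dominant type $m$, with two properties. First, $\Pi_mF_m$ is a $V$-valued formal power series at the point $m$, and $F_m$ is symmetric under reordering of the factors. Second, for each fusion $(a,k,b)\in\cB_{ij}$, each $v\in\Gamma$ and each dominant $y$,
\begin{equation}\label{res}
\Bigl(1-\frac{z_2}{az_1}\Bigr)F_{Y_{i,v}Y_{j,va}y}(z_1,z_2,\bw)\Big|_{z_2=az_1}=\kappa_{ij}(a)\,\phi\;F_{Y_{k,vb}y}(bz_1,\bw).
\end{equation}
Here $\phi$ is the product of $f_{il}(w/z_1)f_{jl}(w/(az_1))/f_{kl}(w/(bz_1))$ over the variables $w$ of $y$, with $l$ the index of $w$. It is a finite product of functions $\Delta_l$.

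A solution is \emph{free} if $F_m=\mu(T_m)$ for a linear map $\mu\colon\bH\to V$. Equivalently, it satisfies every linear relation satisfied by the coefficients of the $T_m$.

Let $y$ be dominant, with variables $w_\alpha$ of index $l_\alpha$. Let $\Phi$ be the twist over $\C(\bw)$ that multiplies $A_l(z)$ by $\prod_{l_\alpha=l}\Delta_l(z/w_\alpha)$ and is trivial on two chosen consecutive levels. Let $\Phi_m(\bw,\bz)$ be the factor by which it multiplies $\prod_\beta Y_{i_\beta}(z_\beta)$. Define
\[
F^y_m(\bz)=\Phi_m(\bw,\bz)^{-1}F_{ym}(\bw,\bz).
\]
We expand this in $\bz$, with coefficients that are fractions of power series in $\bw$.

\begin{Lemma}\label{lem:free}
\begin{enumerate}
\item[(a)] If $F$ is a solution, so is $F^y$. If $F$ is free, so is $F^y$.
\item[(b)] Let $F$ be free, and let $F_{m'y}=0$ for all dominant $m'<Y_{i,a}Y_{j,b}$. Then $F_{Y_{i,a}Y_{j,b}y}$ has no pole between its first two variables.
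\item[(c)] For each dominant $m$ and each symmetric power series $G$ at $m$, there is a free solution with $F_m=G$, and with $F_{m'}=0$ unless $m'\ge m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The factor $\Phi_m^{-1}$ cancels the part of $\phi$ that comes from $y$. So $F^y$ is a solution. The twist of $Y_j(z)$ by $\prod_\alpha f_{l_\alpha j}(z/w_\alpha)$ acts on the $A_l$ as $\Phi$ does. Its ratio to $\Phi$ is a conserved twist over $\C[[w_\alpha^{-1}]]$, and it multiplies each $T_m$ by a scalar function. Apply this twist to a linear relation among coefficients of the $T_m$, and multiply on the left by $T_y(\bw)$. The result is the same relation for the $\Phi_m^{-1}T_{ym}$, as rational functions of $\bw$. So $F^y$ is free if $F$ is.

(b) For $y=1$ this follows from Lemma~\ref{lem:lift}. In general apply this case to $F^y$.

(c) The dual of the part of $\bD$ of type $m$ is the space of symmetric power series at $m$. Extend $G$ to a functional on $\bH$ supported on the type $m$.
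\end{proof}

For a set $S$ of variables, let $\langle S\rangle$ be the set of their products, and $\langle S\rangle_\gamma$ the subset of class $\gamma$. Call $(S,\gamma)$ \emph{good} if every solution agrees with a free one on $\langle S\rangle_\gamma$. This is a statement about linear relations, so it suffices to check it for $V=\C$. Different classes can be treated independently. Put
\[
\Omega_n=L_{n+1}\cup\dots\cup L_{n+h-1},\qquad \Sigma_n=L_n\cup L_{n+h-1}.
\]

\begin{Lemma}\label{lem:step}
Let $L=L_n$ or $L=L_{n+h}$. Suppose that $(G_n,\gamma')$ is good whenever $\eta_n(\gamma')=\eta_n(\gamma)$. Then $(L\cup G_n,\gamma)$ is good. If a solution vanishes on $\langle G_n\rangle_\gamma$, then the corresponding free solution can be chosen to vanish on $\langle\Omega_n\rangle$.
\end{Lemma}

\begin{proof}
Write types as $ym$, with $y\in\langle L\rangle$ and $m\in\langle\Omega_n\rangle$. Suppose that the solution $F$ vanishes on the types $ym\in\langle L\cup G_n\rangle_\gamma$ with $\deg y<d$. We construct a free solution $\widetilde F$ that agrees with $F$ on those with $\deg y=d$, and vanishes on all $ym$ with $\deg y<d$. Subtracting and increasing $d$ then proves both assertions. The infinite sums of functionals that arise are harmless, since their terms are supported on distinct types.

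Fix $y$ of degree $d$, and let $\mathcal O$ be the ring of symmetric power series in $\bw$ at $y$. Take $\Phi$ trivial on the levels $n+1,n+2$. For $m\in\langle\Omega_n\rangle$, the function $\Phi_m$ is a product of factors $\Delta_l(z/w_\alpha)^{\pm1}$ in which the levels of $z$ and $w_\alpha$ differ by at least $2$. So it is an invertible power series.

Let $m\in\langle G_n\rangle_{\gamma/y}$. Each pole of $F_{ym}$ that involves $\bw$ is simple and comes from a fusion. Its residue vanishes, by \eqref{res}, Lemma~\ref{lem:elem}(c) and our assumption on $F$. So $F^y_m$ has coefficients in $\mathcal O$. We have $\eta_n(y)=0$, so $F^y$ agrees on $\langle G_n\rangle_{\gamma/y}$ with a free solution $R$. After a linear projection, $R$ takes values in $\mathcal O$.

We build $\widetilde F$ with $\widetilde F^y=R$ on $\langle\Omega_n\rangle$, by induction on the height of $m$. At each step we add a free solution from Lemma~\ref{lem:free}(c) for the type $ym$. Note that $y'm'\ge ym$ forces $y$ to divide $y'$, since the factors $A$ in the ratio can only increase the exponents on $L$. Hence $\widetilde F$ always vanishes on the types with $\deg y'<d$, and different $y$ of degree $d$ do not interfere.

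Suppose that $R-\widetilde F^y$ vanishes at all smaller heights. By Lemmas \ref{lem:between} and \ref{lem:free}(b), $\widetilde F_{ym}$ has no pole involving $\bw$. By Lemma~\ref{lem:free}(a),(b), $R_m-\widetilde F^y_m$ has no pole in $\bz$. So $\Phi_m(R_m-\widetilde F_m^y)$ is a symmetric power series at $ym$. Adding the corresponding free solution completes the step.
\end{proof}

\begin{Proposition}\label{prop:window}
Every solution agrees with a free solution on $\langle L_n\cup\dots\cup L_{n+h-1}\rangle$.
\end{Proposition}

\begin{proof}
The constants $\kappa_{ij}(a)$ are nonzero. So \eqref{res} and Lemma~\ref{lem:elem}(c) give the following.
\begin{itemize}
\item[$(*)$] A solution that vanishes on $\langle\Sigma_n\rangle_\gamma$ or on $\langle\Sigma_{n+1}\rangle_\gamma$ vanishes on $\langle G_n\rangle_\gamma$.
\end{itemize}
Note also that $\Sigma_n\subset L_n\cup G_n$ and $\Sigma_{n+1}\subset L_{n+h}\cup G_n$.

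\emph{Step 1: every $(G_n,\gamma)$ is good.} The values of $\eta_n$ on $\langle G_n\rangle$ are sums of elements of a fixed finite set of positive numbers. So if the claim fails, there is a counterexample with $\eta_n(\gamma)$ minimal. This value is positive, since the empty product causes no difficulty. We have
\[
\eta_{n-1}(\gamma)+\eta_{n+1}(\gamma)=2\cos(\pi/h)\,\eta_n(\gamma)<2\eta_n(\gamma).
\]
Hence the hypothesis of Lemma~\ref{lem:step} holds for $n+1$ or for $n-1$. In the first case $(\Sigma_{n+1},\gamma)$ is good, and in the second $(\Sigma_n,\gamma)$ is good. By $(*)$, $(G_n,\gamma)$ is good, which is a contradiction.

Consequently every $(\Sigma_n,\gamma)$ is good. It remains to show that a solution $F$ vanishing on $\langle\Sigma_n\rangle$ vanishes on $\langle L_n\cup\dots\cup L_{n+h-1}\rangle$.

\emph{Step 2: single variables.} Let $Y$ have level $n+e$ with $0\le e<h$. We show that $F_Y=0$ by induction on $e$, for all $n$ and $F$. The case $e=0$ is clear. Let $e>0$. By $(*)$, $F$ vanishes on $\langle G_n\rangle$. By Lemma~\ref{lem:step} there is a free $\widetilde F$ that vanishes on $\langle\Omega_n\rangle$ and agrees with $F$ on $\langle\Sigma_{n+1}\rangle$. By induction $F_Y=\widetilde F_Y=0$.

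\emph{Step 3: products.} We use induction on the number of factors outside $\Sigma_n$. Write the type as $yY$ with $Y\notin\Sigma_n$. By induction $F^y$ vanishes on $\langle\Sigma_n\rangle$. Step 2 gives $F^y_Y=0$, so $F_{yY}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pres}}

By Theorems \ref{thm:main} and \ref{thm:closed}, there is a continuous homomorphism $\cW_{x,r}\to\cW^{\rm AKOS}_{x,r}$ with dense image. Let $\varphi$ be a linear functional on the part of $\cW_{x,r}$ of degree $d$ that vanishes on $\mathcal I_K$. We extend it by zero to the other degrees, and consider its correlators
\[
G(\bz)=\prod_{\alpha<\beta}f_{i_\alpha i_\beta}(z_\beta/z_\alpha)\;\varphi\bigl(\overline T_{i_1}(z_1)\cdots\overline T_{i_n}(z_n)\bigr).
\]
A monomial $\prod z_\alpha^{-m_\alpha}$ occurs in $G$ only if $\sum m_\alpha=d$ and all tail sums $m_\beta+\dots+m_n$ are less than $K$. Therefore:
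\begin{itemize}
\item[$(**)$] If $G$ is symmetric as a formal series, it is a Laurent polynomial, and in each monomial the positive $m_\alpha$ have sum less than $K$.
\end{itemize}
For simple $\g$, the relations \eqref{main} make $\Pi_mG$ symmetric up to a monomial factor. By the same reasoning it is a Laurent polynomial. So the correlators are rational, and by \eqref{main} their germs form a solution.

The weight of a word in the generators is $\sum\omega_{i_\alpha}$. We claim that if $\varphi$ vanishes on all words of height less than that of $\omega_i+\omega_j$, then
\begin{equation}\label{sym}
\varphi\bigl(f_{ij}(z_2/z_1)\overline T_i(z_1)\overline T_j(z_2)-f_{ij}(z_1/z_2)\overline T_j(z_2)\overline T_i(z_1)\bigr)=0.
\end{equation}
In type $A_{2N}^{(2)}$ this is immediate from \eqref{closed}, for every $r$. For simple $\g$, the residues at $\theta^{\pm1}$ are multiples of $\varphi(1)=0$. Any other pole lies at a ratio $a^{\pm1}$ with $0<\ell(a)<h$. By Proposition~\ref{prop:window}, the correlators agree with a free solution at $Y_{i,1}Y_{j,a}$ and at all dominant types below it. They vanish at the latter, so Lemma~\ref{lem:free}(b) excludes the pole. This proves \eqref{sym}.

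Now suppose that $\varphi$ vanishes on all words of height less than that of a weight $\mu$. Apply \eqref{sym} to the functionals $X\mapsto\varphi(UXU')$, where $U$ and $U'$ are words. It shows that the correlator $G$ of weight $\mu$ is symmetric. By $(**)$, $G$ is a linear combination of products of the power sums $\sum_{i_\alpha=i}z_\alpha^{-m}$, in each of which the positive $m$ add up to less than $K$.

Consider the functionals
\begin{equation}\label{ff}
X\longmapsto\text{the coefficient of $\xi^\mu$ in }\langle v^*,Xv\rangle,\qquad v\in\pi\text{ of energy less than }K,
\end{equation}
where $v$ and $v^*$ do not involve the zero modes. They vanish on $\mathcal I_K$. They also vanish on the words of weight $\ne\mu$ whose height is at most that of $\mu$. Their correlator of weight $\mu$ is the matrix element of $\no{Y_{i_1}(z_1)\cdots Y_{i_n}(z_n)}$. The Heisenberg algebra is nondegenerate, for every $r>1$ in type $A_{2N}^{(2)}$. So these matrix elements span all the products of power sums just described. Subtracting a combination of the functionals \eqref{ff}, we make $\varphi$ vanish on the words of weight $\mu$.

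There are finitely many dominant weights of bounded height. So on any given finite set of words, $\varphi$ agrees with a finite combination of the functionals \eqref{ff}. Hence an element of $\cW_{x,r}$ that kills all vectors of energy less than $K$ lies in the image of $\mathcal I_K$. The homomorphism is therefore injective and a homeomorphism onto its image. Since $\cW_{x,r}$ is complete in each degree, $\cW_{x,r}\cong\cW^{\rm AKOS}_{x,r}$.

Finally, let $r$ be irrational. By Lemma~\ref{lem:lift}, every current in $\bW$ is a sum of coefficients of the $T_m$. The modes of such a coefficient are limits of polynomials in the $T_i[m]$. So $\cW^{\rm FR}_{x,r}=\cW^{\rm AKOS}_{x,r}$. \qed

\section{Conclusion and discussion}

For irrational $r$, the deformed $W$-algebra of every simple Lie algebra, and that of type $A_{2N}^{(2)}$, is presented by its $N$ fundamental currents and one quadratic relation for each pair of them. For simple $\g$, Lemma~\ref{lem:lift} also gives closed relations, in which every singular term is a polynomial in the fundamental currents. By Theorem~\ref{thm:pres} these are consequences of \eqref{main}.

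The closed relations need not be quadratic. The residue of $T_{jj}$ at $z_2=p_j^2z_1$ has the leading type $\prod_i\prod_{b\in Q_{ij}}Y_{i,p_jb}$, of degree $\sum_iE_{ij}$. This degree is $3$ for some $j$ in every type other than $A_N$, $C_N$ (including $B_2$) and $A_{2N}^{(2)}$. In the simply laced types, Lemma~\ref{lem:bound} and \eqref{order} show that the poles of $T_{ij}$ have order exactly $e_{ij}(a)$.

The equality $\cW^{\rm AKOS}_{x,r}=\cW^{\rm FR}_{x,r}$ can fail for rational $r$. Take type $A_2^{(2)}$ and $r=2$, so that $q=t^2$. With $Z_k=Y_1(t^kz)$, put
\[
X_0=\frac1{Z_1},\qquad X_1=\frac{Z_{-2}}{Z_1Z_{-1}Z_{-3}},\qquad X_2=\frac1{Z_1Z_{-1}Z_{-4}},\qquad X_3=\frac1{Z_1Z_{-1}Z_{-3}Z_{-5}}.
\]
Then $X_{k+1}=\no{X_kA_1(t^{-k-2}z)^{-1}}$. The functions $\tau_w(X_k)$ have simple poles at $w/z$ in $\{1\}$, $\{t^{-4},t^{-1}\}$, $\{t^{-5},t^{-2}\}$ and $\{t^{-6}\}$, respectively. By \eqref{YS} the residues cancel in pairs for suitable constants $c_k$. So $X_0+c_1X_1+c_2X_2+c_3X_3$ commutes with $S_1$.

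The zero mode of this current acts on the vacuum by a nonconstant polynomial in $\xi_1^{-1}$. On the other hand, by $(**)$ with $K=1$, the vacuum functional on $\cW^{\rm AKOS}_{x,r}$ is determined by the eigenvalue $\xi_1+\lambda+\xi_1^{-1}$ of $T_1[0]$. It is therefore invariant under $\xi_1\mapsto\xi_1^{-1}$, and the inclusion $\cW^{\rm AKOS}_{x,r}\subset\cW^{\rm FR}_{x,r}$ is strict.

We have not determined the rational values of $r$ for which the two free field algebras coincide. Nor have we determined those for which \eqref{main} remains a complete set of relations.

\end{document}
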